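\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Solution of Vizing's Problem on Interchanges\\
for Graphs with Maximum Degree at Most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Asratian and Casselgren proved that, in a Class 1 graph with maximum degree
$4$, each proper $4$-edge coloring can be reached by interchanges (Kempe
changes) from each proper $t$-edge coloring with $t\geq 5$. We give a short,
self-contained proof. Their case analysis is replaced by one recoloring of a
path with four edges, which reproduces the starting configuration in the
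opposite direction. The only tool is Vizing's fan argument. The proof treats
all graphs $G$ with maximum degree at most $4$ and all $t>\chi'(G)$ at once.

\section{Introduction}

All graphs in this note are finite and simple. A {\em proper $t$-edge coloring}
$f$ of a graph $G$ gives each edge a color from $\{1,\dots,t\}$ so that
adjacent edges get different colors; some colors may be unused. We write
$M(f,a)$ for the matching formed by the edges of color $a$, $\Delta(G)$ for
the maximum degree, and $\chi'(G)$ for the least number of colors in a proper
edge coloring. The graph is {\em Class 1} if $\chi'(G)=\Delta(G)$, and
{\em Class 2} otherwise. For distinct $a,b\in\{1,\dots,t\}$, let $G_f(a,b)$ be
the spanning subgraph with edge set $M(f,a)\cup M(f,b)$. An {\em interchange}
swaps $a$ and $b$ on one component of $G_f(a,b)$. It is reversible and keeps
the coloring proper. Colorings joined by a sequence of interchanges are called
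{\em Kempe equivalent}.

Vizing's proof \cite{Vizing1} of the bound $\chi'(G)\leq\Delta(G)+1$ shows that
interchanges can always bring the number of colors down to at most
$\Delta(G)+1$. In 1965 he asked whether they can reach the optimum
\cite{Vizing2}.

\begin{problem}
\label{prob:vizing}
Is each proper edge coloring of a graph $G$ Kempe equivalent to one that uses
only $\chi'(G)$ colors?
\end{problem}

Mohar \cite{Mohar} showed that the proper $t$-edge colorings of $G$ form a
single equivalence class when $t\geq\chi'(G)+2$, and raised the same question
for $t=\chi'(G)+1$. The following two theorems deal with small degrees.

\medskip
\noindent{\bf Theorem A} (McDonald, Mohar and Scheide \cite{McDonald}).
If $\Delta(G)=3$, then any two proper $4$-edge colorings of $G$ are Kempe
equivalent. If $\Delta(G)=4$, the same holds for proper $6$-edge colorings.

\medskip
\noindent{\bf Theorem B} (Asratian and Casselgren \cite[Theorem 1.3]{AC}).
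If $\chi'(G)=\Delta(G)=4$ and $t\geq5$, then each proper $t$-edge coloring of
$G$ is Kempe equivalent to each proper $4$-edge coloring of $G$.

\medskip
The proof of Theorem B in \cite{AC} reduces to $t=5$ and to $4$-regular graphs,
puts one color class in place by a long analysis of nested cases, and finishes
with Theorem A. Later, Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni
\cite{Bonamy} answered the questions of Vizing and Mohar affirmatively for
triangle-free graphs, and Narboni \cite{Narboni} gave a proof for all graphs.
His argument rests on the statement that every cyclic fan can be rotated by
interchanges, which itself has a long proof.

Our purpose is to give a short proof of Theorem B. We prove it in the
following form, which also follows by combining the results above.

\begin{theorem}
\label{th:main}
If $\Delta(G)\leq4$ and $t>\chi'(G)$, then any two proper $t$-edge colorings
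of $G$ are Kempe equivalent.
\end{theorem}

Theorem B is the case $\chi'(G)=\Delta(G)=4$, because a proper $4$-edge
coloring is also a proper $t$-edge coloring. Our proof uses none of the
theorems quoted above. It needs no reduction to regular graphs or to five
colors, and no lemma on rotating cyclic fans.

Several of its ingredients are borrowed. Lemma \ref{lem:fan} is Vizing's fan
argument. Fixing one color class at a time is the strategy of
\cite{Mohar,McDonald,AC}. Working with an extremal coloring, and using fans to
find an edge of the target matching with a ``free'' end, follows
\cite{Bonamy} and \cite[Section 2]{Narboni}; the latter traces our statement
\eqref{eq:free} back to \cite{AC}. Claim \ref{cl:disjoint} and the
normalization \eqref{eq:missing} are variants of \cite[Lemma 2.1]{AC}, and the
short recolorings that we perform occur in Lemma 2.2 and in Case A of the proof
of Theorem 4.1 of that paper.

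The simplification comes from a symmetry. One of these recolorings turns an
extremal configuration at a vertex $w$ into a second extremal configuration at
$w$. A single observation (Claim \ref{cl:short}), applied to both, determines
all four neighbors of $w$ and leaves no room for the edge of the target matching
at $w$. In particular, triangles need no separate treatment.

What we actually show is that a suitable prescribed matching can be made a
color class (Theorem \ref{th:matching}). Together with Theorem A, this gives a
statement that also applies to Class 2 graphs.

\begin{corollary}
\label{cor:matching}
If $\Delta(G)=4$ and some matching of $G$ covers all vertices of degree $4$,
then any two proper $5$-edge colorings of $G$ are Kempe equivalent.
\end{corollary}

The graph $K_5$ shows that the hypothesis on matchings cannot be dropped
\cite{McDonald}.

\section{Preliminary results}

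Let $f$ be a proper $t$-edge coloring of $G$. A color {\em appears} at a vertex
$v$ if some edge at $v$ has that color, and is {\em missing} at $v$ otherwise.
If $t>\Delta(G)$, then every vertex misses a color. A vertex is {\em free} if
it misses color $1$.

If $v$ misses $a$ or $b$, then its component in $G_f(a,b)$ is a path, possibly
trivial, with $v$ as an end. We call it the {\em $(a,b)$-path from $v$}. It
contains at most one other vertex missing $a$ or $b$, namely its other end. An
interchange on this path alters missing colors only at the ends, where $a$ and
$b$ are swapped. Recoloring one edge with a color missing at both of its ends
is a special case of an interchange.

The next lemma is the standard step in the proof of Vizing's theorem. We prove
it for completeness.

\begin{lemma}
\label{lem:fan}
Let $f$ be a proper $t$-edge coloring of $G$, where $t>\Delta(G)$, and let
$f(vw)=1$. If every neighbor of $w$ misses a color other than $1$, then $f$ is
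Kempe equivalent to a coloring $g$ with $M(g,1)=M(f,1)\setminus\{vw\}$.
\end{lemma}

\begin{proof}
For each neighbor $z$ of $w$ choose a color $c(z)\neq1$ missing at $z$. Take a
maximal sequence $z_1=v,z_2,\dots,z_n$ of distinct neighbors of $w$ with
$f(wz_{i+1})=c(z_i)$ for $i<n$. If some color is missing at both $w$ and
$z_i$, we can finish by a {\em shift from $z_i$}: give $wz_i$ that color, and
then give $wz_l$ the color $c(z_l)$ for $l=i-1,\dots,1$ in turn.

So we may assume that $b=c(z_n)$ appears at $w$. The colors
$c(z_1),\dots,c(z_{n-1})$ are distinct and appear at $w$. Since the sequence is
maximal and $b\neq1$, one of them, say $c(z_j)$, equals $b$. Let $a$ be missing
at $w$, and let $Q$ be the $(a,b)$-path from $w$. It contains at most one of
$z_j$ and $z_n$. Put $i=j$ if $z_j\notin V(Q)$, and $i=n$ otherwise. Make an
interchange on the $(a,b)$-path from $z_i$, which is disjoint from $Q$. No edge
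at $w$ and no edge of color $1$ is affected, and $a$ is now missing at both $w$
and $z_i$. For $l<i$ the color $c(z_l)$ is still missing at $z_l$, because
either $c(z_l)\notin\{a,b\}$, or $l=j$ and $z_j\in V(Q)$. A shift from $z_i$
now gives $g$.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:matching}}

We first put a single color class in place. Both results then follow by
deleting it.

\begin{theorem}
\label{th:matching}
Let $\Delta(G)\leq4$ and $t>\Delta(G)$, and let $F$ be a matching of $G$ that
covers every vertex of degree $t-1$. Then every proper $t$-edge coloring of $G$
is Kempe equivalent to a coloring $f$ with $M(f,1)=F$.
\end{theorem}

\begin{proof}
Let $D(f)$ be the symmetric difference of $M(f,1)$ and $F$. Among the colorings
Kempe equivalent to the given one, call those that minimize $|D(f)|$
{\em closest}. Suppose, for a contradiction, that the minimum is positive.

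Let $f$ be any closest coloring. No edge of $F$ has two free ends, since such
an edge could be recolored with $1$. Moreover,
\begin{equation}
\label{eq:free}
\text{each end of an edge of $M(f,1)\setminus F$ has a free neighbor that is
covered by $F$.}
\end{equation}
Indeed, by Lemma \ref{lem:fan} and the minimality of $|D(f)|$, such an end has
a neighbor whose only missing color is $1$, and this neighbor has degree $t-1$.

Call $(f,u,v,w)$ a {\em configuration} if
\[
\text{$f$ is closest,}\qquad \text{$u$ is free under $f$,}\qquad uv\in F,
\qquad vw\in M(f,1).
\]
In a configuration we have $w\neq u$, so both $uv$ and $vw$ lie in $D(f)$. An
interchange not involving color $1$ turns a configuration into a configuration
with the same $u,v,w$.

Configurations exist. If $f$ is closest, then $M(f,1)\not\subseteq F$, for
otherwise an edge of $D(f)$ would be an edge of $F$ with two free ends. So
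\eqref{eq:free} gives an edge $uv\in F$ with $u$ free. Then $v$ is not free,
and hence lies on an edge $vw$ of color $1$.

\begin{claim}
\label{cl:short}
Let $(f,u,v,w)$ be a configuration, and let $c$ be a color that equals $f(uv)$
or is missing at $v$. Then there is an edge $wz$ of color $c$, and $z$ is not
free unless $z=u$.
\end{claim}

\begin{proof}
Note that $c\neq1$. Let $P$ be the $(1,c)$-path from $u$ if $c=f(uv)$, and from
$v$ if $c$ is missing at $v$. Thus $P$ begins with $uvw$ or with $vw$. If the
claim fails, then $P$ ends at $w$, or one edge later at a vertex $z\neq u$.
Make an interchange on $P$. In the first case $uv$ receives color $1$. In the
second case $u$ and $v$ are now both free, and we recolor $uv$ with $1$. Either
way $uv$ and $vw$ leave the symmetric difference, and at most one edge enters
it. This is impossible, as $f$ is closest.
\end{proof}

\begin{claim}
\label{cl:disjoint}
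Let $(f,u,v,w)$ be a configuration, and let $wx$ be the edge of color $f(uv)$
at $w$. Then no color is missing at two of the vertices $v,w,x$.
\end{claim}

\begin{proof}
For $v$ and $w$ this is part of Claim \ref{cl:short}. If a color were missing
at $w$ and $x$, recoloring $wx$ with it would give a configuration in which $w$
misses the color of $uv$, again contrary to Claim \ref{cl:short}. Finally,
suppose that $a$ is missing at $v$ and $x$, and let $b$ be missing at $w$. Then
$a\neq b$, and neither color is $1$ or $f(uv)$. The $(a,b)$-path from $w$
avoids at least one of $v$ and $x$. An interchange on it gives a configuration,
with the same $x$, in which $a$ is missing at $w$ and at one of $v,x$. We have
just excluded this.
\end{proof}

Now fix a configuration $(f,u,v,w)$, say with $f(uv)=2$. By Claim
\ref{cl:short} there is an edge $wx$ of color $2$. Here $x\neq u$ because $f$
is proper, so $x$ is not free. Hence the $(1,2)$-path from $u$ begins with five
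distinct vertices $u,v,w,x,y$.

Each of $v,w,x$ misses some color. By Claim \ref{cl:disjoint} their sets of
missing colors are disjoint, so each of the three is incident with the colors
$1$, $2$ and all colors missing at the other two. Since $\Delta(G)\leq4$, each
of them has degree $4$ and misses exactly one color. Thus $t=5$, the vertex $w$
is covered by $F$, and $v,w,x$ miss $3,4,5$ in some order.

Let $c$ be a color missing at $y$; then $c\neq1$. If $c$ is missing at $v$ or
$w$, let $d$ be the color missing at $x$, and make an interchange on the
$(c,d)$-path from $x$. Afterwards $x$ misses $c$, so by Claim
\ref{cl:disjoint} the other end of that path was $v$ or $w$. Hence $y$ still
misses $c$. We may therefore assume that $c=2$ or that $c$ is missing at $x$.
Naming the colors $3,4,5$ suitably, we have that
\begin{equation}
\label{eq:missing}
\text{$v$ misses $3$,}\quad\text{$w$ misses $4$,}\quad\text{$x$ misses $5$,}
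\quad\text{$y$ misses $2$ or $5$.}
\end{equation}

We now reverse the configuration. If $y$ misses $2$, make an interchange on the
path $uvwxy$. Otherwise recolor $xy$ with $5$, and then make an interchange on
the path $uvwx$. The resulting coloring $g$ differs from $f$ on four edges
only:
\[
\begin{array}{c|cccc}
   & uv & vw & wx & xy\\ \hline
 f & 2  & 1  & 2  & 1\\
 g & 1  & 2  & 1  & 2\text{ or }5
\end{array}
\]
The edges $uv$ and $vw$ have left the symmetric difference. Since $f$ is
closest, both $wx$ and $xy$ must have entered it. So $wx\notin F$, $xy\in F$,
and $g$ is closest. The free vertices under $g$ are those under $f$, with $u$
replaced by $y$. Consequently {\em $(g,y,x,w)$ is also a configuration}. By
\eqref{eq:missing}, color $5$ either equals $g(yx)$ or is missing at $x$
under $g$.

Consider any neighbor $z\notin\{u,v,x,y\}$ of $w$. It is free under both $f$
and $g$ or under neither, and $f(wz)=g(wz)\in\{3,5\}$. If this color is $3$,
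apply Claim \ref{cl:short} to $(f,u,v,w)$; if it is $5$, apply Claim
\ref{cl:short} to $(g,y,x,w)$. In both cases we find that $z$ is free under
neither coloring.

However, by \eqref{eq:free} applied to $vw\in M(f,1)\setminus F$ and to
$wx\in M(g,1)\setminus F$, the vertex $w$ has a free neighbor under $f$ and a
free neighbor under $g$. These can only be $u$ and $y$, respectively. So the
four neighbors of $w$ are $u,v,x,y$. As $uv$ and $xy$ belong to the matching
$F$, no edge of $F$ covers $w$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
We prove the following by induction on $k$: if $\Delta(G)\leq4$, $h$ is a
proper $k$-edge coloring of $G$ and $t>k$, then every proper $t$-edge coloring
$\varphi$ of $G$ is Kempe equivalent to $h$. The theorem follows on taking
$k=\chi'(G)$.

For $k=0$ there are no edges. Let $k\geq1$ and $F=M(h,1)$. Since
$\Delta(G)\leq k\leq t-1$, a vertex of degree $t-1$ is incident with all $k$
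colors of $h$, and so is covered by $F$. By Theorem \ref{th:matching},
$\varphi$ is Kempe equivalent to a coloring $f$ with $M(f,1)=F$. On $G-F$, the
colorings $f$ and $h$ take values in $\{2,\dots,t\}$ and $\{2,\dots,k\}$,
respectively. By the induction hypothesis, these restrictions are joined by
interchanges with colors from $\{2,\dots,t\}$. Each of them is also an
interchange in $G$, because the edges of $F$ have color $1$. Hence $f$, and
with it $\varphi$, is Kempe equivalent to $h$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:matching}}]
Let $F$ be a matching that covers all vertices of degree $4$. By Theorem
\ref{th:matching} with $t=5$, we may assume that $F$ is the class of color $1$
in both colorings. As $\Delta(G-F)=3$, Theorem A applies to $G-F$ with the
colors $2,3,4,5$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AC}
A. S. Asratian and C. J. Casselgren,
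Solution of Vizing's problem on interchanges for the case of graphs with
maximum degree 4 and related results,
{\em J. Graph Theory} 82 (2016), 350--373.
Statement numbers refer to arXiv:1403.5807.

\bibitem{Bonamy}
M. Bonamy, O. Defrain, T. Klimo\v{s}ov\'a, A. Lagoutte and J. Narboni,
On Vizing's edge colouring question,
{\em J. Combin. Theory Ser. B} 159 (2023), 126--139; arXiv:2107.07900.

\bibitem{McDonald}
J. McDonald, B. Mohar and D. Scheide,
Kempe equivalence of edge-colorings in subcubic and subquartic graphs,
{\em J. Graph Theory} 70 (2012), 226--239; arXiv:1005.2248.

\bibitem{Mohar}
B. Mohar, Kempe equivalence of colorings,
in {\em Graph Theory in Paris}, Birkh\"auser, Basel, 2006, 287--297.

\bibitem{Narboni}
J. Narboni, Vizing's edge-recoloring conjecture holds,
arXiv:2302.12914 (2023). Extended abstract in
{\em Proceedings of EUROCOMB'23}, 740--747.

\bibitem{Vizing1}
V. G. Vizing, On an estimate of the chromatic class of a $p$-graph (in Russian),
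{\em Diskret. Analiz} 3 (1964), 25--30.

\bibitem{Vizing2}
V. G. Vizing, The chromatic class of a multigraph (in Russian),
{\em Kibernetika} (1965), no.~3, 29--39.

\end{thebibliography}

\end{document}
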